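\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\be}{\overline\eta}
\newcommand{\he}{\widehat\eta}
\newcommand{\hk}{\mathfrak p}
\newcommand{\sw}{\mathsf w}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Additive functionals from arbitrary initial states]{Additive functionals of weakly asymmetric exclusion from arbitrary initial states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weakly asymmetric simple exclusion process on a torus of side $n$, started from an arbitrary configuration. For every local function and every dimension we prove an invariance principle for the additive functional, with explicit covariance. In dimension one there are three independent Gaussian limits, at the scales $n^{-1/2}$, $n^{-1}\sqrt{\log n}$ and $n^{-1}$. It follows that the central limit theorem of Fontes and Xu needs no entropy assumption when the initial fluctuations converge in $H_{-\gamma}$ with $\gamma<3/2$. This range is optimal. We also identify the limits in the cases where their theorem gives zero.
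\end{abstract}
\keywords{Non-equilibrium fluctuations, additive functionals, exclusion processes}

\maketitle

\section{Introduction}

Let $\{\eta_t:t\ge0\}$ be an exclusion process and let $h$ be a local function. Write $\varphi_h(\theta)$ for the mean of $h$ under the Bernoulli measure of density $\theta$. The fluctuations of
$$\int_0^t h(\eta_s)\,ds$$
depend on the dimension $d$ and on the degree $k$ of $h$, which is the order of the first derivative of $\varphi_h$ that does not vanish at the density of the system. For reversible systems in equilibrium they have size $t^{3/4}$ if $dk=1$, $\sqrt{t\log t}$ if $dk=2$, and $\sqrt t$ if $dk\ge3$. This classification was developed in \cite{kv,k87,sx,s00,qjs,gj} and completed for speed-change exclusion by Gu, Yang and Zhao \cite{gyz}.

Fontes and Xu \cite{fx} began the study of the problem out of equilibrium. They considered the weakly asymmetric simple exclusion process (WASEP) on the one-dimensional torus with $n$ sites, and proved in \cite[Theorem 2.6]{fx} that
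\begin{equation}\label{Gamma}
\Gamma_n^h(t):=\sqrt n\int_0^t g(s)\big\{h(\eta_{sn^2})-\varphi_h(\rho_s(0))\big\}\,ds
\end{equation}
converges to a Gaussian process. Here $\rho$ solves the hydrodynamic equation and $g$ is a smooth weight, called $1/q$ in their paper. Their proof rests on the entropy estimate of Jara and Menezes \cite{jm}. Besides a Gaussian limit for the initial fluctuation field, it requires the initial law to have bounded relative entropy with respect to a product measure whose profile is smooth and bounded away from $0$ and $1$. This excludes all deterministic configurations. Moreover, the limit is zero when $\varphi_h'(\rho_s(0))\equiv0$.

Later results concern the occupation time of a site under product initial laws. Erhard, Franco and Xu \cite{efx} treated symmetric exclusion in $d=1$, Xu and Zhao \cite{xz} treated it in $d\ge2$, and Zhao \cite{z} added a Glauber dynamics in $d=2$. For non-equilibrium fluctuations of the density field we refer to \cite{dps,dg,jm,ls}.

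The purpose of this article is to prove the whole classification for the WASEP in the diffusive time scale, from any initial state. Theorem \ref{main} covers all dimensions and all local functions. It assumes only that the initial density has a weak limit, which for deterministic configurations is always true along subsequences. In dimension one it splits the additive functional into three parts, of degree one, two and at least three, and gives their joint limit. To our knowledge, the limits of the last two parts were not known out of equilibrium, even for symmetric exclusion. Two consequences concern \eqref{Gamma} itself. Theorem \ref{sobolev} removes the entropy assumption, gives a necessary and sufficient condition for convergence, and finds the optimal Sobolev condition on the initial fluctuations. Theorem \ref{degenerate} gives the normalization and the limit when $\varphi_h'(\rho_s(0))\equiv0$.

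We do not compare the law of the process with a reference measure. Instead we estimate how fast a product of centered occupation variables forgets the past. There are three obstacles.

The first is to control the fluctuations at a fixed time. We prove a spin-flip Poincar\'e inequality for the law of $\eta_t$, using the interpolation method of Bakry and \'Emery \cite{be}.

The second is that the equations for the correlations are not closed. These equations, and the idea of closing them over short time intervals, come from the theory of $v$-functions \cite{dps,fpsv}. We bound the initial term by means of the stability theorem of Borcea, Br\"and\'en and Liggett \cite{bbl}, which reduces correlations of any order to those of orders one and two. Real-rootedness was used for other limit theorems on symmetric exclusion in \cite{l09}. A maximal inequality of McLeish's type \cite{mcl} then turns the estimates into replacement lemmas.

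The third is the case $dk=2$, where a loss of $\sqrt{\log n}$ is already too large. We use a corrector built from powers of heat kernel averages, as in the equilibrium martingale method \cite{k87,qjs}. In degree two it works because of a heat kernel identity familiar from \cite{bg}.

Section \ref{sec2} describes the model and states the results. Section \ref{sec3} proves the correlation estimate and decomposes the local function. Section \ref{sec4} approximates each part by a martingale, and Section \ref{sec5} proves the theorems. The Appendix contains the proofs of two auxiliary lemmas.

\section{The model and main results}\label{sec2}

\subsection{WASEP}
Fix $d\ge1$, $T>0$ and a Lipschitz field $F:\T^d\to\R^d$. A bond of $\T_n^d=(\Z/n\Z)^d$ is a pair $b=(x,y)$ with $y=x+e_i$. We also regard it as the set $\{x,y\}$. Put $a_b=n^{-1}F_i(x/n)$, and take $n$ so large that $|a_b|\le1/2$. The process $\{\eta_t\}$ on $\{0,1\}^{\T_n^d}$ has generator $L_n=\sum_bL_b$, where
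$$L_bf(\eta)=c_b(\eta)\,[f(\eta^b)-f(\eta)],\qquad c_b(\eta)=1+a_b\big(\eta(x)-\eta(y)\big),$$
and $\eta^b$ is $\eta$ with the values at $x$ and $y$ exchanged. For $d=1$ this is the model of \cite{fx}.

For $f:\T_n^d\to\R$ let
$$\nabla_bf=f(y)-f(x),\qquad \omega_b(f)=f(x)+f(y)-2f(x)f(y).$$
Let $\nabla^*$ be the adjoint of $\nabla$ for the counting measures, and let $\Delta=-\nabla^*\nabla$. We write $\chi(\theta)=\theta(1-\theta)$.

\subsection{Hydrodynamic equations}
Let $\beta_t$ solve the lattice hydrodynamic equation started from the initial configuration:
\begin{equation}\label{beta}
\partial_t\beta_t=\Delta\beta_t+\nabla^*\big(a\,\omega(\beta_t)\big),\qquad\beta_0=\eta_0 .
\end{equation}
It takes values in $[0,1]$, since the vector field never points out of the cube. Set $\rho^n_s(u)=\beta_{sn^2}(\lfloor nu\rfloor)$. Our only standing assumption on the law of $\eta_0$ is that
\begin{equation}\label{init}
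\rho_0^n\to\rho_0\ \text{ weakly, in probability, for some measurable }\rho_0:\T^d\to[0,1].
\end{equation}
Let $\hk_s$ be the kernel of $e^{s\Delta}$ on $\T^d$. We denote by $\rho$ the bounded solution of $\partial_s\rho=\Delta\rho-2\operatorname{div}(\chi(\rho)F)$, that is,
\begin{equation}\label{pde}
\rho_s=\hk_s*\rho_0-2\int_0^s\nabla\hk_{s-r}*\big[\chi(\rho_r)F\big]\,dr .
\end{equation}
By parabolic regularity, $\rho_s\in C^1(\T^d)$ for $s>0$.

\subsection{Additive functionals}
Fix a local function $h$ and a Lipschitz function $g:[0,T]\to\R$. We extend $h$ to a polynomial that is affine in each coordinate. Then $h(\beta)$ is the mean of $h$ under the product measure with profile $\beta$, and $\varphi_h(\theta)=E_{\nu_\theta}[h]$ is its value at the constant profile $\theta$. With $\he_t=\eta_t-\beta_t$, define
\begin{align*}
h^1_t&=h(\eta_t)-h(\beta_t),\\
h^2_t&=h^1_t-\varphi_h'(\beta_t(0))\,\he_t(0),\\
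h^3_t&=h^2_t-\tfrac12\varphi_h''(\beta_t(0))\,\he_t(0)\he_t(e_1).
\end{align*}
Let $h^{k,\theta}$ be the local function obtained from $h^k$ when $\beta_t$ is replaced by the constant $\theta$. For $1\le k\le k_d:=\lceil3/d\rceil$, put
$$\Sigma_n^k(t)=\lambda_{n,k}\int_0^tg(s)\,h^k_{sn^2}\,ds,\qquad
\lambda_{n,k}=\begin{cases}\sqrt n&\text{if }dk=1,\\ n/\sqrt{\log n}&\text{if }dk=2,\\ n&\text{if }dk\ge3.\end{cases}$$

We now describe the limits. Let $W$ be a space-time white noise and let $B^1,B^2,B^3$ be standard Brownian motions, all independent. If $dk=1$, set
\begin{equation}\label{Z1}
Z^1_t=\int_0^t\!\int_\T\sqrt{2\chi(\rho_s(u))}\;\phi_s^t(u)\,W(ds\,du),
\end{equation}
where $s\mapsto\phi^t_s$ is the bounded $L^2(\T)$-valued solution of
\begin{equation}\label{phi}
\phi_s=\int_s^T\partial_u\hk_{r-s}*\big\{\sw(r)\delta_0+2(1-2\rho_r)F\phi_r\big\}\,dr
\end{equation}
with $\sw(r)=g(r)\varphi_h'(\rho_r(0))\mathbf 1_{\{r\le t\}}$. Picard iteration gives a unique solution, because the $L^1$ and $L^2$ norms of $\partial_u\hk_r$ are $O(r^{-1/2})$ and $O(r^{-3/4})$. If $dk\ge2$, set
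$$Z^k_t=\int_0^tg(s)\,\varsigma_k(\rho_s(0))\,dB^k_s,$$
where
\begin{equation}\label{var}
\varsigma_k(\theta)^2=\begin{cases}\dfrac{\chi(\theta)^k\,\varphi_h^{(k)}(\theta)^2}{k\pi}&\text{if }dk=2,\\[3mm]
\displaystyle2\int_0^\infty E_{\nu_\theta}\big[h^{k,\theta}\,\mathbb S_rh^{k,\theta}\big]\,dr&\text{if }dk\ge3.\end{cases}
\end{equation}
Here $\mathbb S_r$ is the semigroup of symmetric simple exclusion on $\Z^d$. The integral is finite and bounded in $\theta$, as we shall see.

\begin{theorem}\label{main}
Let $d\ge1$ and assume \eqref{init}. Then the conditional law of $(\Sigma_n^k)_{1\le k\le k_d}$ given $\eta_0$, on $C([0,T],\R^{k_d})$, converges weakly in probability to the law of $(Z^k)_{1\le k\le k_d}$.
\end{theorem}

Thus the processes $\Sigma_n^k$ are asymptotically independent of each other and of the initial configuration. At constant density, \eqref{var} agrees with the equilibrium variances in \cite{gyz}, after accounting for $\log n^2=2\log n$.

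\subsection{Deterministic centering in dimension one}
Let $d=1$, and let $\Gamma_n^h$ be as in \eqref{Gamma}. Define
$$X_0^n=\sqrt n\,(\rho_0^n-\rho_0),\qquad I_n(t)=\sqrt n\int_0^tg(s)\big\{\varphi_h(\rho^n_s(0))-\varphi_h(\rho_s(0))\big\}\,ds .$$
Both are functions of $\eta_0$ alone. We write $H_\gamma$ for the Sobolev spaces on $\T$. Convergence of processes is in $C([0,T],\R)$.

\begin{theorem}\label{sobolev}
Let $d=1$ and assume \eqref{init}.
\begin{enumerate}
\item[(a)] $\Gamma_n^h$ converges in law if and only if $I_n$ converges in law to some process $I$. The limit is then $Z^1+I$, with independent summands.
\item[(b)] If $X_0^n$ converges in law to $X_0$ in $H_{-\gamma}$ for some $\gamma<3/2$, then $I_n$ converges in law to
$$I(t)=\int_0^tg(s)\,\varphi_h'(\rho_s(0))\,U_s(0)\,ds,$$
where $U$ is the mild solution of $\partial_sU=\partial_u^2U-2\partial_u[(1-2\rho)FU]$ with $U_0=X_0$. In particular, the limit of $\Gamma_n^h$ is Gaussian if $X_0$ is.
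\item[(c)] Part (b) fails for every $\gamma\ge3/2$. For $F=0$, $\rho_0=1/2$, $g=1$ and $h=\eta(0)$, there are deterministic configurations such that $X_0^n\to0$ in $H_{-3/2}$ and $\Gamma_n^h(T)\to\infty$ in probability.
\end{enumerate}
\end{theorem}

For a finite set $A$, let $h_A(\theta)$ be the value at the constant profile $\theta$ of the mixed derivative of $h$ in the coordinates of $A$.

\begin{theorem}\label{degenerate}
Let $d=1$. Assume that $\varphi_h'(\rho_s(0))=0$ for $0<s\le T$, and that the random variables
\begin{equation}\label{besov}
\sup_{0<s\le T}s^{1/3}\,\|\hk_s*X_0^n\|_{L^\infty}
\end{equation}
are tight. Then $\sqrt{n/\log n}\;\Gamma_n^h$ converges in law to $Z^2$. If also $\varphi_h''(\rho_s(0))=0$ for $0<s\le T$, then $\sqrt n\,\Gamma_n^h$ converges in law to
$$Z^3_t+\int_0^tg(s)\,\partial_u\rho_s(0)\sum_{x\in\Z}x\,h_{\{x\}}(\rho_s(0))\,ds .$$
\end{theorem}

For example, if $F$ is even and $\rho_0(-u)=1-\rho_0(u)$, then $\rho_s(0)=1/2$, and $h=\eta(0)(1-\eta(1))$ has degree two at all times. At the end of Section \ref{sec5} we check that the hypotheses of \cite[Theorem 2.6]{fx} imply both the tightness of \eqref{besov} and the hypothesis of Theorem \ref{sobolev}(b).

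\section{A local equilibrium estimate}\label{sec3}

In this section and the next, $\eta_0$ is deterministic and satisfies \eqref{init}. Let $N=Tn^2$. The process is observed at times in $[0,N]$, and $\cF_t$ is its filtration. We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $n$, $\eta_0$, sites and times.

We use $\|\cdot\|_p$ for the norm in $L^p(\mathbb P)$, and $|\cdot|_p$ and $(\cdot,\cdot)$ for the norm and scalar product associated with a counting measure. The distance from $x$ to the origin is $|x|$, and $|b|=|x|$ for $b=(x,y)$. Set
$$\jb t=1+t,\qquad\sigma_t=\jb t^{-1/2}\log(2+t),\qquad X^\circ=X-\E X,$$
$$m_t=\E\eta_t,\qquad\be_t=\eta_t-m_t,\qquad\be_t(A)=\prod_{x\in A}\be_t(x).$$
We abbreviate $\omega_b(\eta_t)$ to $\omega_b$, and often omit the time. Note that $n^{-1}\lesssim\jb t^{-1/2}$.

\subsection{Heat kernel and related results}
Let $p_t$ be the kernel of $e^{t\Delta}$ on $\T_n^d$. We use two standard random walk estimates, which follow from Fourier inversion on $\Z^d$ and periodization; see \cite[Chapter 2]{ll} for the method. For $t\lesssim n^2$ and $j=0,1,2$,
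\begin{equation}\label{heat}
|\nabla^jp_t(x)|\lesssim\jb t^{-(d+j)/2}\,e^{-|x|/\sqrt{\jb t}} .
\end{equation}
For $0<s\le T$, $u\in\T^d$ and $j=0,1$,
\begin{equation}\label{lclt}
\int_{\T^d}\big|n^{d+j}\nabla^jp_{sn^2}(\lfloor nu\rfloor-\lfloor nv\rfloor)-\nabla^j\hk_s(u-v)\big|\,dv\lesssim s^{-j/2}\jb{sn^2}^{-1/2}.
\end{equation}
By Gronwall's lemma we mean the following fact, which is proved by iteration. If $y,f\ge0$ are integrable and
$$y(t)\le f(t)+\frac Cn\int_0^t(t-r)^{-1/2}y(r)\,dr\quad\text{on }[0,N],$$
then the same inequality holds, with a larger $C$, when $y(r)$ is replaced by $f(r)$ in the integral. In particular $\int_0^Ny\lesssim\int_0^Nf$.

\begin{lemma}\label{hydro}
For $f=m$ and for $f=\beta$,
\begin{equation}\label{reg}
|\nabla f_t|_\infty\lesssim\sigma_t,\qquad|f_{t+r}-f_t|_\infty\lesssim(r/\jb t)^{1/3}.
\end{equation}
Moreover, uniformly on $\T^d$,
\begin{equation}\label{approxpde}
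\rho^n_s=\hk_s*\rho^n_0-2\int_0^s\nabla\hk_{s-r}*\big[\chi(\rho^n_r)F\big]\,dr+O\big(n^{-1}s^{-1/2}\log n\big).
\end{equation}
Consequently $\rho^n\to\rho$ locally uniformly on $(0,T]\times\T^d$.
\end{lemma}

\begin{proof}
Both functions take values in $[0,1]$ and solve an equation $\partial_tf=\Delta f+\nabla^*G$ with $|G|\lesssim1/n$. Duhamel's formula and \eqref{heat} give the gradient bound. For $j=0,1$, \eqref{heat} also gives
$$|\nabla^jp_r(\cdot+z)-\nabla^jp_r|_1\lesssim|z|^{2/3}\jb r^{-j/2-1/3},$$
so that $|f_t(x+z)-f_t(x)|\lesssim|z|^{2/3}\jb t^{-1/3}$. The bound in time follows, since $f_{t+r}=p_r*f_t+O(\sqrt r/n)$.

To obtain \eqref{approxpde}, use \eqref{lclt} in Duhamel's formula for $\beta$, together with $na_b\omega_b(\beta_t)=2F_i(u)\chi(\beta_t(x))+O(\sigma_t)$ for $b=(x,x+e_i)$ and $\lfloor nu\rfloor=x$. Finally, $\|\hk_s*(\rho_0^n-\rho_0)\|_{L^\infty}$ is at most one, is nonincreasing in $s$, and tends to zero for each $s>0$. Subtract \eqref{pde} from \eqref{approxpde} and apply Gronwall's lemma.
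\end{proof}

\subsection{A Poincar\'e inequality}
Let $D_zf(\eta)$ be the increment of $f$ when $\eta(z)$ is replaced by $1-\eta(z)$.

\begin{lemma}\label{poincare}
For every function $f$ and every $t\le N$,
\begin{equation}\label{PI}
\Var f(\eta_t)\le\tfrac12\,e^{2d|a|_\infty^2t}\;\E\sum_z(D_zf)^2(\eta_t).
\end{equation}
Consequently, for deterministic $\phi$ and $K$ and every $p<\infty$,
\begin{gather}
\|(\phi,\be_t)\|_p\lesssim|\phi|_2,\qquad\|(\phi,\omega^\circ)\|_p\lesssim|\phi|_2,\label{conc}\\
\Var\sum_{z,b}K(z,b)\,\be_t(z)\,\omega_b^\circ\lesssim|K|_2^2 .\label{quad}
\end{gather}
\end{lemma}

\begin{proof}
Let $v=v_s=e^{(t-s)L_n}f$ and $G=\sum_z(D_zv)^2$. Then
$$(\partial_s+L_n)G=\sum_b\sum_z\big\{L_b(D_zv)^2-2D_zv\,D_zL_bv\big\}.$$
If $z\notin b$, then $D_z$ commutes with $L_b$ and the term is nonnegative. Now fix $b=(x,y)$ and the configuration outside $b$. Let $v_{00},v_{10},v_{01},v_{11}$ be the four values of $v$, and put $q=v_{01}-v_{10}$. The corresponding values of $L_bv$ are $0$, $(1+a_b)q$, $-(1-a_b)q$ and $0$.

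If $\eta(x)\ne\eta(y)$, then $\sum_{z\in b}(D_zv)^2=(v_{00}-v)^2+(v_{11}-v)^2$ both at $\eta$ and at $\eta^b$. The two terms with $z\in b$ therefore add up to $2c_bq^2$. If $\eta(x)=\eta(y)$, they add up to
$$2q^2-2a_bq\,(D_xv+D_yv)\ge-a_b^2\big\{(D_xv)^2+(D_yv)^2\big\}.$$
Hence, with $\lambda=2d|a|_\infty^2$,
$$(\partial_s+L_n+\lambda)G\ge2\sum_bc_b\,[v(\eta^b)-v(\eta)]^2 .$$
The expectation of the sum at $\eta_s$, integrated over $[0,t]$, equals $\Var f(\eta_t)$. Integrating the derivative of $e^{\lambda s}\,\E G(\eta_s)$ gives \eqref{PI}. Note that $\lambda N\lesssim1$.

Suppose that $f$ is centered and $\sum_z\sup_\eta(D_zf)^2\le1$. Applying \eqref{PI} to $f^l$ gives
$$\E f^{2l}\le(\E f^l)^2+Cl^2\,\E(1+|f|)^{2l-2}.$$
By induction on $l$, all moments of $f$ are bounded. This proves \eqref{conc}.

A flip at $x$ changes the sum in \eqref{quad} by at most
$$\Big|\sum_bK(x,b)\omega_b^\circ\Big|+\sum_{b\ni x}\Big|\sum_zK(z,b)\be(z)\Big|+\sum_{b\ni x}|K(x,b)| .$$
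Thus \eqref{quad} follows from \eqref{PI} and \eqref{conc}.
\end{proof}

\subsection{The symmetric semigroup}
Make the subsets of $\T_n^d$ with $k$ elements into a graph. Its edges go from $B\cup\{x\}$ to $B\cup\{y\}$, where $b=(x,y)$ is a bond disjoint from $B$. We write $A\sim A'$ for neighbours, and keep the notation $\nabla,\nabla^*,\Delta$ on this graph. Then $S_t=e^{t\Delta}$ is the semigroup of $k$ symmetric exclusion particles. Let $\mathcal C$ be the family of sets that contain a bond.

We use the following result \cite[Proposition 5.1 and Theorem 4.9]{bbl}. For every $A$ and $t$,
\begin{equation}\label{stable}
\sum_BS_t(A,B)\prod_{y\in B}z_y\ne0\quad\text{whenever }\operatorname{Im}z_y>0\text{ for all }y,
\end{equation}
and the law $S_t(A,\cdot)$ is negatively associated.

The next lemma is proved in the Appendix. The functions in it may take values in any normed space, and we shall apply it with values in $L^2(\mathbb P)$.

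\begin{lemma}\label{kernel}
For fixed $k$ and $t\le N$, we have $S_t(A,B)\lesssim\jb t^{-dk/2}$ and
\begin{equation}\label{ker1}
|S_t(\mathbf 1_{\mathcal C}f)|_\infty\lesssim\jb t^{-d/2}|f|_\infty,\qquad|S_t\nabla^*f|_\infty\lesssim\jb t^{-1/2}|f|_\infty .
\end{equation}
If $dk\le2$, then also
\begin{equation}\label{ker2}
|\nabla S_tf|_\infty\lesssim\jb t^{-1/2}|f|_\infty,\qquad|\nabla S_tf|_\infty\le|\nabla f|_\infty .
\end{equation}
\end{lemma}

In the following estimate, $S_r$ acts on the random function $B\mapsto\be_t(B)$.

\begin{lemma}\label{roots}
For $|A|=k$ and $r,t\le N$, we have $\|S_r\be_t(A)\|_2\lesssim\jb r^{-dk/4}$.
\end{lemma}

\begin{proof}
By \eqref{stable}, the real polynomial
$$\sum_BS_r(A,B)\prod_{y\in B}\big(z+\be_t(y)\big)=z^k+E_1z^{k-1}+\dots+E_k$$
has only real zeros. Their squares add up to $E_1^2-2E_2$, where $E_2=0$ if $k=1$. Therefore
$$|S_r\be_t(A)|=|E_k|\le(E_1^2-2E_2)^{k/2}.$$
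The stirring construction of symmetric exclusion shows that $E_j$ is the sum of $S_r\be_t(A')$ over the subsets $A'\subset A$ with $j$ elements. Put $\zeta_r=p_r*\be_t$. By \eqref{heat} and \eqref{conc},
$$\|\zeta_r(x)\|_p\lesssim\jb r^{-d/4},\qquad\|\nabla_b\zeta_r\|_p\lesssim\jb r^{-1/2-d/4}.$$
Thus $\|E_1\|_p\lesssim\jb r^{-d/4}$. Next, $\partial_r-\Delta$ applied to the function $\{x,x'\}\mapsto\zeta_r(x)\zeta_r(x')$ gives $(\nabla_b\zeta_r)^2$ at a bond $b$, and zero at other pairs. Hence
$$S_r\be_t(\{x,x'\})=\zeta_r(x)\zeta_r(x')-\int_0^r\sum_bS_{r-\tau}(\{x,x'\},b)\,(\nabla_b\zeta_\tau)^2\,d\tau .$$
By \eqref{ker1}, for every $p$,
$$\|E_2\|_p\lesssim\jb r^{-d/2}+\int_0^r\jb{r-\tau}^{-d/2}\jb\tau^{-1-d/2}\,d\tau\lesssim\jb r^{-d/2}.$$
The lemma follows.
\end{proof}

\subsection{Decay of conditional correlations}
Let $j_b=-\nabla_b\eta+a_b\omega_b$ be the current and let $J_b=\E j_b$. Then $L_n\eta=\nabla^*j$, $\partial_tm=\nabla^*J$ and $|J_b|\lesssim\sigma_t$. For $b=(x,y)$ we have
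\begin{equation}\label{omega}
\omega_b^\circ=(1-2m(y))\,\be(x)+(1-2m(x))\,\be(y)-2\,\be(b)^\circ .
\end{equation}
We compute $(\partial_t+L_n)\be(A)$ bond by bond, assigning to $b$ the terms of $\partial_tm$ that contain $J_b$. If $A\cap b=\{x\}$, the contribution of $b$ is $-j_b^\circ\,\be(A\setminus b)$. If $A\cap b=\{y\}$, it is $j_b^\circ\,\be(A\setminus b)$. If $b\subset A$, it is $(j_b\nabla_bm+J_b\nabla_b\be)\,\be(A\setminus b)$, because $L_b[\eta(x)\eta(y)]=0$. Thus, as functions of the set,
\begin{equation}\label{hier}
(\partial_t+L_n)\be=\Delta\be+\nabla^*\Phi+\Psi .
\end{equation}
Here $\Phi=a_b\,\omega_b^\circ\,\be(B)$ on the edge from $B\cup\{x\}$ to $B\cup\{y\}$, and
$$\Psi(A)=\sum_{b\subset A}\be(A\setminus b)\big\{(J_b-\nabla_bm)\nabla_b\be+(J_b+a_b\omega_b^\circ)\nabla_bm\big\}.$$
In particular $\Psi$ vanishes outside $\mathcal C$.

For an adapted process $f$ and $\alpha\ge0$, define
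$$[f]_\alpha=\sup_{0\le s\le t\le N}\jb{t-s}^\alpha\,\big\|\E[f_t\mid\cF_s]\big\|_2 .$$
Taking $s=0$ gives $|\E f_t|\le[f]_\alpha\jb t^{-\alpha}$. The next proposition is the main estimate of the paper.

\begin{proposition}\label{decay}
Let $\alpha_k=\min\{dk,3\}/4$. Uniformly over sets $A\sim A'$ with a given number $k\ge1$ of elements,
$$[\be(A)]_\alpha\lesssim1\quad\text{for }\alpha<\alpha_k,\qquad[\be(A)-\be(A')]_\alpha\lesssim1\quad\text{for }\alpha<3/4 .$$
If $d=1$, then also $[\be(0)]_{1/4}\lesssim1$.
\end{proposition}

\begin{proof}
Fix $\gamma\in(0,1)$. We first consider times $s$ and $r$ with $r\le s^\gamma$ and $s+r\le N$. There is $\delta=\delta(\gamma)>0$ such that, in this range,
\begin{equation}\label{small}
\sigma_s\lesssim\jb r^{-1/2-\delta}.
\end{equation}
Put $v_r(A)=\E[\be_{s+r}(A)\mid\cF_s]$ and
$$V_k(r)=\max_{|A|=k}\|v_r(A)\|_2,\qquad V_k'(r)=\max_{|A|=k,\ A'\sim A}\|v_r(A)-v_r(A')\|_2 .$$
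We have $V_0=1$ and $\alpha_0=0$. For $\vartheta\in[0,1]$, let $(H_\vartheta)$ be the statement that, for every $k\ge1$ and throughout this range,
$$V_k(r)\le C_k\jb r^{-\vartheta\alpha_k},\qquad V'_k(r)\le C_k\jb r^{-3\vartheta/4}.$$
Clearly $(H_0)$ holds. Assume $(H_\vartheta)$ for some $\vartheta<1$. The sequence $\alpha_k$ is nondecreasing and subadditive, and $|\E\be_{s+\tau}(b)|\le V_2(\tau)$. By \eqref{omega}, on sets with $k$ elements,
\begin{align*}
\|\E[\Phi_{s+\tau}\mid\cF_s]\|_2&\lesssim\sigma_s\,(V_k+V_{k+1}+V_2V_{k-1})(\tau)\lesssim\sigma_s\jb\tau^{-\vartheta\alpha_k},\\
\|\E[\Psi_{s+\tau}\mid\cF_s]\|_2&\lesssim\sigma_sV'_{k-1}(\tau)+\sigma_s^2\,(V_{k-2}+V_{k-1}+V_k)(\tau)\\
&\lesssim\sigma_s\jb\tau^{-3\vartheta/4}+\sigma_s^2\jb\tau^{-\vartheta\alpha_{k-2}} .
\end{align*}
For $k=1$ the term $\Psi$ is absent. By \eqref{hier},
\begin{equation}\label{duh}
v_r=S_r\be_s+\int_0^rS_{r-\tau}\,\E[\nabla^*\Phi_{s+\tau}+\Psi_{s+\tau}\mid\cF_s]\,d\tau .
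\end{equation}
Apply Lemma \ref{roots} to the first term and \eqref{ker1} to the integral. Using $1/2\le\alpha_2\le d/2$ and $\alpha_2+\vartheta\alpha_{k-2}\ge\vartheta\alpha_k$, and then \eqref{small}, we get
$$V_k(r)\lesssim\jb r^{-\alpha_k}+\big(\sigma_s\jb r^{1/2}+\sigma_s^2\jb r\big)\jb r^{-\vartheta\alpha_k}\lesssim\jb r^{-\alpha_k}+\jb r^{-\delta-\vartheta\alpha_k}.$$
If $dk\ge3$, we bound $V_k'$ by $2V_k$. If $dk\le2$, take the gradient of \eqref{duh}, write $\nabla S_t=\nabla S_{t/2}S_{t/2}$, and use \eqref{ker2} as well. Both sources are $O(\sigma_s\jb\tau^{-\vartheta/4})$, so
$$V_k'(r)\lesssim\jb r^{-3/4}+\sigma_s\int_0^r\jb{r-\tau}^{-1}\jb\tau^{-\vartheta/4}\,d\tau\lesssim\jb r^{-3/4}+\jb r^{-\delta-3\vartheta/4}.$$
The logarithm coming from the integral is absorbed because $\vartheta<1$. We have proved $(H_{\min\{1,\vartheta+\delta\}})$. After finitely many steps we reach $(H_1)$.

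Now let $s_0\le t\le N$ be arbitrary. We may assume $t-s_0\ge2$. Apply $(H_1)$ with $r=((t-s_0)/2)^\gamma$ and $s=t-r$. Then $s\ge s_0$ and $r\le s^\gamma$. Conditioning further on $\cF_{s_0}$ gives the two bounds with exponents $\gamma\alpha_k$ and $3\gamma/4$, and $\gamma<1$ is arbitrary.

Finally, let $d=k=1$. Formula \eqref{duh} holds whenever $s+r\le N$, and \eqref{conc} gives
$$\|v_r(\{0\})\|_2\lesssim|p_r|_2+\frac1n\int_0^r|\nabla p_\tau|_2\,d\tau\lesssim\jb r^{-1/4}.$$
This is the last assertion.
\end{proof}

\subsection{Replacement lemma}
Write $\|f\|_*=\big\|\sup_{t\le N}|\int_0^tf_r\,dr|\big\|_2$. The following form of McLeish's inequality is proved in the Appendix.

\begin{lemma}\label{maximal}
Let $0\le\alpha<1$ with $\alpha\ne1/2$, and let $0\le s\le s'\le N$. Then
$$\Big\|\sup_{s\le t\le s'}\Big|\int_s^tf_r\,dr\Big|\Big\|_2\le C_\alpha\,(s'-s)^{\max\{1/2,\,1-\alpha\}}\,[f]_\alpha .$$
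In particular $\|f\|_*\lesssim n^{\max\{1,\,2-2\alpha\}}[f]_\alpha$.
\end{lemma}

We shall use this together with the following remarks.
\begin{enumerate}
\item[(R1)] We have $[f^\circ]_\alpha\le[f]_\alpha$, and $\log[f]_\alpha$ is convex in $\alpha$. For deterministic coefficients $\kappa^i$,
$$\Big[\sum_i\kappa^if^i\Big]_\alpha\le\sup_t\sum_i|\kappa^i_t|\cdot\sup_i\,[f^i]_\alpha .$$
\item[(R2)] Suppose that $[f]_\alpha\lesssim1$, and that $\kappa$ is deterministic with $|\kappa_t|\lesssim\jb t^{-\gamma}$, where $\gamma>0$ and $\alpha+\gamma>1/2$. Then $\|\kappa f\|_*=o(n)$. Indeed, times before $\sqrt n$ contribute $O(\sqrt n)$, and $[\mathbf 1_{\{t>\sqrt n\}}\kappa f]_{\alpha'}\to0$ for some $\alpha'>1/2$. We call sums of such processes \emph{negligible}. The case $f=1$, $\alpha=0$ is included.
\item[(R3)] A bounded function of boundedly many sites differs from its mean under the product measure with profile $m_t$ by a bounded combination of variables $\be_t(A)$ with $A\ne\varnothing$. The difference therefore satisfies $[\,\cdot\,]_{1/5}\lesssim1$ and $\|\cdot\|_*\lesssim n^{8/5}$.
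\end{enumerate}

\subsection{Decomposition of the local function}
We first compare the two centerings. The difference $\varepsilon=m-\beta$ vanishes at time zero and solves
$$\partial_t\varepsilon=\Delta\varepsilon+\nabla^*G,\qquad G_b=a_b\big\{\omega_b(m)-\omega_b(\beta)-2\E\be(b)\big\}.$$
For $\alpha<\alpha_2$, Proposition \ref{decay} gives $|G_t|_\infty\lesssim n^{-1}(|\varepsilon_t|_\infty+\jb t^{-\alpha})$. Duhamel's formula and Gronwall's lemma yield the first bound below, and Duhamel's formula then yields the second:
\begin{equation}\label{bias}
|\varepsilon_t|_\infty\lesssim\jb t^{-\alpha},\qquad|\nabla\varepsilon_t|_\infty\lesssim\sigma_t\jb t^{-\alpha}\qquad(\alpha<\alpha_2).
\end{equation}
In particular $m_{sn^2}(\lfloor nu\rfloor)\to\rho_s(u)$ locally uniformly on $(0,T]\times\T^d$.

Let $A_1=\{0\}$ and $A_2=\{0,e_1\}$. For nonempty $A$ put
$$\widetilde\eta(A)=\begin{cases}\be(A)&\text{if }d|A|\ge3,\\ \be(A)-\be(A_{|A|})&\text{if }d|A|\le2.\end{cases}$$
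Inside the norm $\|\cdot\|_*$, we write $g$ for $g(t/n^2)$.

\begin{lemma}\label{reduction}
We have
\begin{equation}\label{red3}
\Big\|g\,\Big\{h^{k_d}-\sum_{A\ne\varnothing}h_A(\beta(0))\,\widetilde\eta(A)\Big\}\Big\|_*=o(n).
\end{equation}
For $k<k_d$,
\begin{equation}\label{red12}
\Big\|g\,\Big\{h^k-\frac{\varphi_h^{(k)}(\beta(0))}{k!}\,\be(A_k)\Big\}\Big\|_*\lesssim\begin{cases}n&\text{if }dk=2,\\ n^{6/5}&\text{if }dk=1.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
On the support of $h$, both $m_t$ and $\beta_t$ are within $O(\jb t^{-2/5})$ of $\beta_t(0)$, by \eqref{reg} and \eqref{bias}. Expand the polynomial $h$ around $m_t$. By (R2), up to a negligible process,
$$h(\eta_t)=h(m_t)+\sum_{A\ne\varnothing}h_A(\beta_t(0))\,\be_t(A).$$
We have $\sum_{|A|=j}h_A=\varphi_h^{(j)}/j!$. Hence, by \eqref{bias},
$$h(m_t)-h(\beta_t)=\varphi_h'(\beta_t(0))\,\varepsilon_t(0)+O(\jb t^{-4/5}).$$
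Moreover $\he=\be+\varepsilon$, so $\he(0)\he(e_1)-\be(A_2)$ is negligible. For $d\ge2$, $\varepsilon(0)$ is itself negligible, because $\alpha_2=3/4$. Inserting these facts in the definition of $h^{k_d}$ gives \eqref{red3}.

By Proposition \ref{decay}, $[\widetilde\eta(A)]_{2/3}\lesssim1$ for each fixed $A$. Therefore $\|gh^{k_d}\|_*\lesssim n$, which gives \eqref{red12} for $dk=2$. For $dk=1$ use in addition $[\be(A_2)]_{2/5}+[\varepsilon(0)]_{2/5}\lesssim1$.
\end{proof}

We call a sequence of deterministic functions $w=w^n$ on $[0,\infty)$ a \emph{weight} if
$$|w_t|\lesssim1,\qquad|w_{t+r}-w_t|\lesssim(r/\jb t)^{1/3},$$
and $w_{sn^2}$ converges locally uniformly on $(0,T]$ to a function $\sw(s)$. By Lemma \ref{hydro}, $g(t/n^2)P(\beta_t(0))$, frozen after time $N$, is a weight for every polynomial $P$. This covers all the coefficients in Lemma \ref{reduction}.

\section{Martingale approximations}\label{sec4}

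Each martingale below is a compensated sum of jumps. If $M$ jumps by $Y_b$ when an exchange occurs at $b$, its predictable bracket $\jb M$ is $\int\sum_bc_bY_b^2\,dt$. We record which bonds contribute to each bracket, since this will give the independence in Theorem \ref{main}. Brackets converge in probability, at each time.

\subsection{The case $dk=1$}

\begin{proposition}\label{sub}
Let $d=1$. Let $w$ be deterministic and uniformly bounded, with $w_{sn^2}\to\sw(s)$ for almost every $s$, and let $\phi$ solve \eqref{phi}. There is a martingale $M$ with jumps $O(\log n)$ such that
$$\Big\|\int_0^Nw_t\,\be_t(0)\,dt-M_N\Big\|_2\lesssim n^{6/5},\qquad\frac{\jb M_{sn^2}}{n^3}\to\int_0^s\!\int_\T2\chi(\rho_r)\,\phi_r^2\,du\,dr .$$
For each $\delta>0$, the bonds with $|b|\le n^{1-\delta/2}$ contribute $o(n^3)$ to $\jb M_N$.
\end{proposition}

\begin{proof}
Write \eqref{omega} as $\omega_b^\circ=(\mathcal B_t\be)_b-2\be(b)^\circ$, and let $\psi$ solve
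$$\partial_t\psi+\Delta\psi+\mathcal B_t^*(a\nabla\psi)+w_t\delta_0=0,\qquad\psi_N=0 .$$
Then
\begin{equation}\label{psi}
\nabla\psi_t=\int_t^N\nabla p_{r-t}*\big\{w_r\delta_0+\mathcal B_r^*(a\nabla\psi_r)\big\}\,dr .
\end{equation}
By \eqref{heat} and Gronwall's lemma, $|\nabla\psi_t|_2\lesssim\sqrt n$ and $|\nabla\psi_t|_\infty\lesssim\log n$.

Let $y(s)$ be the upper limit, as $n\to\infty$, of the $L^2(\T)$ distance between $\nabla\psi_{sn^2}(\lfloor n\,\cdot\rfloor)$ and $\phi_s$. It is bounded. After rescaling, the kernels and coefficients in \eqref{psi} converge to those in \eqref{phi}, by \eqref{heat}, \eqref{lclt} and the convergence of $m$. The kernels are $O(r^{-1/2})$ in $L^1$ and $O(r^{-3/4})$ in $L^2$. Fatou's lemma therefore gives $y(s)\lesssim\int_s^T(r-s)^{-1/2}y(r)\,dr$, and so $y=0$.

Let $M$ be the Dynkin martingale of $(\psi_t,\be_t)$, a process that vanishes at times $0$ and $N$. Then
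$$\int_0^Nw_t\,\be_t(0)\,dt=M_N-2\int_0^N\sum_ba_b\nabla_b\psi_t\;\be_t(b)^\circ\,dt .$$
Since $\sum_b|a_b\nabla_b\psi_t|\lesssim1$ and $[\be(b)]_{2/5}\lesssim1$, the last term is $O(n^{6/5})$ in $L^2$. The bracket of $M$ is $\int\sum_bc_b\omega_b(\nabla_b\psi)^2dt$, with $c_b=1+O(1/n)$. By (R1) and (R3), replacing $\omega_b$ by $\omega_b(m)$ costs $O(n^{13/5})$. The limit of the bracket now follows from $y=0$. The claims on the jumps and on the bonds near the origin follow from $|\nabla\psi|_\infty\lesssim\log n$.
\end{proof}

\subsection{The case $dk=2$}

\begin{proposition}\label{crit}
Let $dk=2$, let $w$ be a weight, and let $\delta\in(0,1)$. There is a martingale $M^\delta$ with jumps $O(\log n)$ such that
$$\limsup_{n\to\infty}\frac1{n\sqrt{\log n}}\Big\|\sup_{t\le N}\Big|\int_0^tw_r\,\be_r(A_k)\,dr-M^\delta_t\Big|\Big\|_2\le C\sqrt\delta,$$
with $C$ independent of $\delta$, and
$$\frac{\jb{M^\delta}_{sn^2}}{n^2\log n}\to(1-\delta)\,\frac k\pi\int_0^s\sw(r)^2\,\chi(\rho_r(0))^k\,dr .$$
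The bonds outside $\{\log n<|b|\le n^{1-\delta/2}\}$ contribute $o(n^2\log n)$ to $\E\jb{M^\delta}_N$.
\end{proposition}

\begin{proof}
\emph{Step 1: the mean.} We claim that
\begin{equation}\label{mean}
\int_0^N|\E\be_t(A_k)|\,dt\lesssim n\log\log n .
\end{equation}
For $k=1$ the integrand is zero. Let $k=2$ and $d=1$, and put $v_t=\E\be_t$, regarded as a function of pairs. In \eqref{hier} we have
$$|\E\Phi_t|_\infty\lesssim n^{-1}\big(|v_t|_\infty+\jb t^{-2/3}\big),\qquad|\E\Psi_t(b)|=|J_b\nabla_bm|\lesssim(\nabla_bm)^2+n^{-2}.$$
By \eqref{reg}, $\int_0^N|\E\Psi_t|_\infty\,dt\lesssim\log^3n$. Also
$$\frac d{dt}|m|_2^2=2(\nabla m,J)\le-|\nabla m|_2^2+C/n,$$
so that $\int_0^N|\E\Psi_t|_1\,dt\lesssim n$. By Lemma \ref{kernel},
$$|S_r\E\Psi_t|_\infty\lesssim\min\big\{\jb r^{-1/2}|\E\Psi_t|_\infty,\ \jb r^{-1}|\E\Psi_t|_1\big\}.$$
Use the first bound for $r\le n^2/\log^6n$ and the second for larger $r$. The integral over $(r,t)\in[0,N]^2$ is then $O(n\log\log n)$. Since $v_0=0$, formula \eqref{duh} with $s=0$, \eqref{ker1} and Gronwall's lemma give \eqref{mean}.

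\emph{Step 2: the corrector.} For $r\le n^2$ define
$$Y_r(t)=(p_r,\be_t),\qquad\Theta_r(t)=(a\nabla p_r,\omega^\circ),\qquad Q_t=\int_t^{t+n^2}w_s\,Y_{s-t}(t)^k\,ds .$$
The drift of $Y_r$ is $(\Delta p_r,\be)+\Theta_r$, and its jump at $b$ is $-\nabla_bp_r\nabla_b\eta$. Therefore
$$(\partial_t+L_n)Q=w_{t+n^2}Y_{n^2}^k+\mathcal D-\Xi,$$
where
$$\mathcal D=k\int_0^{n^2}w_{t+r}Y_r^{k-1}\Theta_r\,dr,\qquad\Xi=w_t\,\be(0)^k-(k-1)\sum_b\ell_b\,c_b\,\omega_b,$$
and $\ell_b=\int_0^{n^2}w_{t+r}(\nabla_bp_r)^2dr$. Let $M$ be the Dynkin martingale of $Q$. Subtracting expectations, we obtain
\begin{equation}\label{corr}
\int_0^t\Xi_r^\circ\,dr=M_t-Q_t^\circ+\int_0^t\big(w_{r+n^2}Y_{n^2}(r)^k+\mathcal D_r\big)^\circ\,dr .
\end{equation}
By \eqref{conc}, the term with $Y_{n^2}$ satisfies $\|\cdot\|_*\lesssim n$.

On a time interval of length $\jb r$, the supremum of $|Y_r|$ has $L^8$ norm $O(\jb r^{-d/4})$. Indeed, \eqref{conc} gives this bound for the initial value, and bounds the drift by $O(\jb r^{-1-d/4})$. The martingale part has bracket $O(\jb r^{-d/2})$ and jumps $O(\jb r^{-d/2})$, so the Burkholder--Rosenthal inequality applies. Covering $[0,N]$ by such intervals gives
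$$\Big\|\sup_{t\le N}|Y_r(t)|\Big\|_8\lesssim\jb r^{-d/4}\big(n^2/\jb r\big)^{1/8}.$$
Hence $\|\sup_t|Q_t|\|_2\lesssim\int_0^{n^2}\jb r^{-1/2}(n^2/\jb r)^{1/4}dr\lesssim n$.

\emph{Step 3: the left side of \eqref{corr}.} We claim that
\begin{equation}\label{Xi}
\|\Xi^\circ-w\,\be(A_k)^\circ\|_*\lesssim n .
\end{equation}
For $k=1$ the difference is zero. Let $k=2$, $d=1$ and $b_0=(0,1)$. Since $\sum_b|\ell_b|\lesssim1$, replacing $c_b$ by $1$ costs $O(n)$.

By \eqref{omega}, \eqref{reg} and Proposition \ref{decay}, $[\omega_b^\circ-\omega_{b_0}^\circ]_\alpha$ is $O(1)$ for $\alpha<1/4$. By telescoping, it is $O(|b|)$ for $\alpha<3/4$. By (R1) it is therefore $O(|b|^{2/3})$ for $\alpha<7/12$. Moreover
$$\sum_b|b|^{2/3}|\ell_b|\lesssim\int_0^\infty\jb r^{-7/6}dr<\infty .$$
Since $7/12>1/2$, replacing every $\omega_b^\circ$ by $\omega_{b_0}^\circ$ also costs $O(n)$.

The identity $\int_0^{n^2}|\nabla p_r|_2^2\,dr=\frac12(1-p_{2n^2}(0))$ and the regularity of $w$ give $\sum_b\ell_b=\frac12w_t+O(\jb t^{-1/3})$. The error is negligible by (R2). What remains of $\Xi^\circ$ is $w_t$ times
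$$(1-2m(0))\,\be(0)-\tfrac12\omega_{b_0}^\circ=\be(A_2)^\circ-\tfrac12(1-2m(0))\nabla_{b_0}\be+\be(0)\nabla_{b_0}m .$$
The last two terms satisfy $[\,\cdot\,]_{2/3}\lesssim1$. This proves \eqref{Xi}.

\emph{Step 4: the kernels.} Let $R=n^{2-2\delta}$, $I^-=[0,R]$ and $I^+=[R,n^2]$. For $k=2$ put
$$K^\pm(z,b)=\int_{I^\pm}w_{t+r}\,p_r(z)\nabla_bp_r\,dr,\qquad H^\pm_b=\sum_zK^\pm(z,b)\,\be(z).$$
For $k=1$ we use the same notation, omitting the variable $z$ and the factors $p_r(z)$ and $\be(z)$. By \eqref{heat},
\begin{equation}\label{K1}
|K^-(z,b)|\lesssim\frac1{1+|z|+|b|},\qquad\sum_z|K^-(z,b)|\lesssim\log n,\qquad|K^-|_1\lesssim n^{1-\delta},
\end{equation}
and $K^-$ is smaller than any power of $1/n$ where $|z|+|b|>n^{1-\delta/2}$. The semigroup property gives
$$|K^\pm|_2^2=\int_{I^\pm}\!\int_{I^\pm}w_{t+r}\,w_{t+\tau}\,\Lambda(r+\tau)\,dr\,d\tau,\qquad\Lambda(r)=-\frac1k\frac d{dr}\,p_r(0)^k .$$
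Since $dk=2$, the Fourier formula for $p_r(0)$ shows that $0\le\Lambda(r)\lesssim\jb r^{-2}$, and that $4\pi kr^2\Lambda(r)\to1$ when $r\to\infty$ and $r/n^2\to0$. Hence, at $t=sn^2$ with $s>0$,
\begin{equation}\label{K2}
|K^+|_2^2\le C\delta\log n,\qquad\frac{|K^-|_2^2}{\log n}\to\frac{(1-\delta)\,\sw(s)^2}{2\pi k}\quad\text{boundedly}.
\end{equation}

\emph{Step 5: the drift.} We have $\mathcal D=\mathcal D^-+\mathcal D^+$ with $\mathcal D^\pm=k\sum_ba_bH_b^\pm\omega_b^\circ$. By \eqref{conc}, \eqref{quad} and \eqref{K2},
$$\|(\mathcal D^+)^\circ\|_*\le Cn\sqrt{\delta\log n}.$$
Put $\alpha=1/2-\delta/4$. By \eqref{omega} and Proposition \ref{decay}, $[\omega_b^\circ]_\alpha\lesssim1$ if $k=1$, and $[\be(z)\omega_b^\circ]_\alpha\lesssim1$ if $k=2$ and $z\notin b$. By \eqref{K1}, these terms contribute $O(n^{-\delta}n^{1+\delta/2})$ to $\|(\mathcal D^-)^\circ\|_*$. For $k=2$, the coefficients of the terms with $z\in b$ have total size $O(n^{-1}\log n)$. By (R1) and (R3), after centering they contribute $O(n^{3/5}\log n)$. Thus $\|(\mathcal D^-)^\circ\|_*=o(n)$.

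\emph{Step 6: the martingale.} The jump of $M$ at $b$ is
$$-k(H_b^-+H_b^+)\nabla_b\eta+(k-1)\ell_b\,\omega_b .$$
Let $H_b$ be $H_b^-$, with the terms $z\in b$ removed if $k=2$. Let $M^\delta$ be the martingale with jumps $-kH_b\nabla_b\eta$, which are $O(\log n)$. By \eqref{conc}, \eqref{K1} and \eqref{K2},
$$\E\jb{M-M^\delta}_N\le Cn^2(1+\delta\log n).$$
Together with Doob's inequality and Steps 1--5, this proves the first assertion.

Up to a factor $1+O(1/n)$, the bracket of $M^\delta$ is $k^2\int\sum_b\omega_bH_b^2\,dt$. For $k=2$, expand the square. If $z\ne z'$ lie outside $b$, then $\omega_b\be(z)\be(z')$ is a bounded combination of variables $\be(A)$ with $|A|\ge2$. By \eqref{K1}, these terms contribute $O(n^{1-\delta}n^{1+\delta/2}\log n)=o(n^2)$.

By (R3), in the other terms we may replace $\omega_b\be(z)^2$ by $\omega_b(m)\chi(m(z))$ at a cost $O(n^{8/5}\log n)$. For $k=1$ we replace $\omega_b$ by $\omega_b(m)$ in the same way. At time $sn^2$ these deterministic factors converge to $2\chi(\rho_s(0))^k$, uniformly over $|z|+|b|\le n^{1-\delta/2}$. Now \eqref{K2} gives the limit of the bracket.

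Finally, by \eqref{conc} and \eqref{K1}, the bonds with $|b|\le\log n$ contribute $O(n^2\log\log n)$ to the expected bracket. Those with $|b|>n^{1-\delta/2}$ contribute $o(1)$.
\end{proof}

\subsection{The case $dk\ge3$}

\begin{proposition}\label{super}
Let $k=k_d$. For every $R\ge1$ there is a martingale $M^R$, with jumps bounded uniformly in $n$, such that
$$\lim_{R\to\infty}\limsup_{n\to\infty}\frac1n\Big\|\sup_{t\le N}\Big|\int_0^tg(r/n^2)\,h^k_r\,dr-M^R_t\Big|\Big\|_2=0 .$$
As $n\to\infty$, $n^{-2}\jb{M^R}_{sn^2}$ converges to a continuous deterministic function of $s$. As $R\to\infty$, this function converges to $\int_0^sg(r)^2\varsigma_k(\rho_r(0))^2dr$. The bonds with $|b|>\log n$ contribute $o(n^2)$ to $\jb{M^R}_N$.
\end{proposition}

\begin{proof}
By \eqref{red3} and telescoping, we may replace $gh^k$ by a finite sum $\sum_iw^i(\xi_i,\be)$. Here the $w^i$ are weights and the scalar product is over sets. Each $\xi_i$ is either $\delta_A$ with $d|A|\ge3$, or $\delta_A-\delta_{A'}$ with $A\sim A'$ and $d|A|\le2$. The sets do not depend on $n$. Put $G_i=\int_0^RS_r\xi_i\,dr$, so that $\xi_i=-\Delta G_i+S_R\xi_i$.

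By Proposition \ref{decay} and the second bound in \eqref{ker2}, $[(\xi_i,S_R\be)]_{2/3}\le C$ uniformly in $R\le N$. By Lemma \ref{roots}, $[(\xi_i,S_R\be)]_0\le CR^{-1/4}$. Interpolating at $\alpha=3/5$ gives
$$\|w^i(S_R\xi_i,\be)\|_*\le CnR^{-1/40}.$$
We also have $[(\Delta G_i,\be)]_{2/3}\le C$. Choose a step function $\sw^i_R$ that vanishes on $[0,1/R)$ and is within $1/R$ of $\sw^i$ on $[1/R,T]$. By Lemma \ref{maximal}, replacing $w^i_t$ by $\sw^i_R(t/n^2)$ in front of $(\Delta G_i,\be)$ costs at most $CnR^{-1/2}$ for large $n$.

Now fix $R$, and let $M^i$ be the Dynkin martingale of $(G_i,\be)$. By \eqref{hier},
$$(\partial_t+L_n)(G_i,\be)=(\Delta G_i,\be)+(\nabla G_i,\Phi)+(G_i,\Psi).$$
Each value of $\Phi$ or $\Psi$ is a sum of boundedly many terms $O(\sigma_t)\be(B)$, with $B\ne\varnothing$ and deterministic coefficients, and of a deterministic term $O(\jb t^{-4/5})$. Since $|G_i|_1\le2R$, (R2) shows that the last two scalar products are negligible. The process $(G_i,\be)$ is bounded. The first assertion therefore holds with
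$$M^R_t=\sum_i\int_0^t\sw^i_R(r/n^2)\,dM^i_r .$$

The density of $\jb{M^i,M^j}$ is bilinear in $(G_i,G_j)$ and bounded by $C|G_i|_1|G_j|_1$. As $n\to\infty$, $G_i$ converges in $\ell^1$ to its analogue on $\Z^d$. We may therefore approximate the $G_i$ by fixed functions of finite support. This gives the claim on distant bonds, and it allows us to apply (R3).

To express the limit, put $f_i=\sum_B\xi_i(B)\prod_{x\in B}(\eta(x)-\theta)$. By self-duality, the function that corresponds to $G_i$ in the same way is $U_i=\int_0^R\mathbb S_rf_i\,dr$. Thus $n^{-2}\jb{M^i,M^j}_{sn^2}\to\int_0^sq^R_{ij}(\rho_r(0))\,dr$, where
\begin{align*}
q^R_{ij}(\theta)&=\sum_bE_{\nu_\theta}\big[(U_i(\eta^b)-U_i(\eta))(U_j(\eta^b)-U_j(\eta))\big]\\
&=2E_{\nu_\theta}[U_i\,(f_j-\mathbb S_Rf_j)]=2\Big(\int_0^R-\int_R^{2R}\Big)E_{\nu_\theta}[f_i\,\mathbb S_rf_j]\,dr .
\end{align*}
On $\Z^d$ we have $E_{\nu_\theta}[f_i\,\mathbb S_rf_i]=\chi(\theta)^{|A|}(\xi_i,S_r\xi_i)\ge0$. If $d|A|\ge3$, the scalar product is $O(\jb r^{-3/2})$ by Lemma \ref{kernel}. If $\xi_i=\delta_A-\delta_{A'}$, its time integral is at most one, because $(\xi_i,G)^2\le|\nabla G|_2^2$ for every $G$. The Cauchy--Schwarz inequality handles $i\ne j$. Hence
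$$q^R_{ij}(\theta)\to2\int_0^\infty E_{\nu_\theta}[f_i\,\mathbb S_rf_j]\,dr\quad\text{uniformly in }\theta,$$
and the limit is bounded. It remains to note that $\sum_i\sw^i(s)f_i=g(s)h^{k,\theta}$ when $\theta=\rho_s(0)$.
\end{proof}

\section{The limit}\label{sec5}

We use the martingale central limit theorem in the following form \cite[Theorem 7.1.4]{ek}. Consider vector-valued martingales that start at zero and have jumps bounded by constants tending to zero. Suppose that their predictable brackets are continuous and converge in probability, at each time, to a continuous deterministic function. Then the martingales converge in law to the continuous centered Gaussian process with independent increments and that covariance.

\begin{proof}[Proof of Theorem \ref{main}]
By Skorokhod's representation, it suffices to treat deterministic configurations satisfying \eqref{init}.

Let $d=1$. By Lemma \ref{maximal} and $[\be(0)]_{1/4}\lesssim1$, for bounded deterministic $w$,
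$$\E\Big[\Big(n^{-3/2}\int_{sn^2}^{tn^2}w_r\,\be_r(0)\,dr\Big)^2\Big]\lesssim|t-s|^{3/2}.$$
Kolmogorov's criterion and \eqref{red12} show that $\Sigma^1_n$ is tight. By \eqref{red12} and Proposition \ref{sub}, any fixed linear combination of its values at finitely many times equals $n^{-3/2}M_N+o(1)$ in $L^2$. Since \eqref{phi} is linear in $\sw$, the limit of $n^{-3}\jb M_N$ is the variance of the same combination of values of \eqref{Z1}.

For $dk=2$, use \eqref{red12} and Proposition \ref{crit} with the weight $g\varphi_h^{(k)}(\beta(0))/k!$. The constant in \eqref{var} arises because $k/(k!)^2=1/k$ for $k=1,2$. For $dk\ge3$, use Proposition \ref{super}.

Fix $\delta$ and $R$. Consider those of the martingales
$$n^{-3/2}M_{sn^2},\qquad(n\sqrt{\log n})^{-1}M^\delta_{sn^2},\qquad n^{-1}M^R_{sn^2}$$
that occur in dimension $d$. Their jumps tend to zero and their brackets converge. Up to $o(1)$, the brackets are carried by the disjoint sets of bonds
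$$\{|b|>n^{1-\delta/2}\},\qquad\{\log n<|b|\le n^{1-\delta/2}\},\qquad\{|b|\le\log n\}.$$
By the Cauchy--Schwarz inequality, the cross brackets tend to zero. The martingales therefore converge jointly to independent Gaussian martingales. Letting $\delta\to0$ and $R\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sobolev}]
(a) By \eqref{reg}, $|h(\beta_t)-\varphi_h(\beta_t(0))|\lesssim\sigma_t$. Hence, uniformly in time and in $\eta_0$,
$$\Gamma_n^h=\Sigma_n^1+I_n+O(n^{-1/2}\log n).$$
Since $I_n$ depends only on $\eta_0$, Theorem \ref{main} shows that convergence of $I_n$ to $I$ implies convergence of $\Gamma_n^h$ to the independent sum $Z^1+I$. Conversely, if $\Gamma_n^h$ converges, then $I_n$ is tight. Its limit point is unique, because Gaussian characteristic functions do not vanish.

(b) We may assume $\gamma\ge1$. By Skorokhod's representation, we may also assume that $X_0^n\to X_0$ deterministically in $H_{-\gamma}$. With $\alpha=\gamma/2+1/4<1$ we have $\|\hk_s*X\|_{L^\infty}\lesssim s^{-\alpha}\|X\|_{H_{-\gamma}}$. By \eqref{pde} and \eqref{approxpde}, $U^n=\sqrt n(\rho^n-\rho)$ satisfies
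\begin{equation}\label{Un}
U^n_s=\hk_s*X_0^n-2\int_0^s\partial_u\hk_{s-r}*\big[(1-\rho^n_r-\rho_r)F\,U^n_r\big]\,dr+O\Big(\frac{\log n}{\sqrt{ns}}\Big).
\end{equation}
Gronwall's lemma gives $\|U^n_s\|_{L^\infty}\le Cs^{-\alpha}$, and Picard iteration constructs $U$ with the same bound. Subtract the equation for $U$ from \eqref{Un}. Since $\rho^n\to\rho$, dominated convergence and Gronwall's lemma give $\int_0^T\|U^n_s-U_s\|_{L^\infty}ds\to0$. The mean value theorem for $\varphi_h$ now shows that $I_n\to I$ uniformly.

(c) Let
$$f_n(u)=(\log n)^{-3/4}\sum_{1\le l\le n^{1/5}}l\cos(2\pi lu).$$
Then $\|f_n\|_{L^\infty}=o(\sqrt n)$ and $\|f_n\|_{H_{-3/2}}^2\lesssim(\log n)^{-1/2}$. Put $P(x)=n\int_0^{x/n}(\frac12+n^{-1/2}f_n)\,du$. For large $n$, define a configuration by
$$\eta_0(x)=\lfloor P(x+1)\rfloor-\lfloor P(x)\rfloor,\qquad0\le x<n .$$
The primitive of $X_0^n-f_n$ on $[0,1]$ is uniformly $O(n^{-1/2})$, so $X_0^n-f_n\to0$ in $H_{-1}$. Thus $X_0^n\to0$ in $H_{-3/2}$. The function $\int_0^T\hk_s\,ds$ belongs to $H_1$, so \eqref{Un} gives
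$$I_n(T)=(\log n)^{-3/4}\sum_{1\le l\le n^{1/5}}\frac{1-e^{-4\pi^2l^2T}}{4\pi^2l}+o(1)\longrightarrow\infty .$$
Since $\Sigma^1_n(T)$ is tight, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degenerate}]
Let $k=2$ for the first assertion and $k=3$ for the second. By tightness, it suffices to estimate the errors uniformly over configurations for which \eqref{besov} is at most a given constant. For these, \eqref{Un} and Gronwall's lemma give
\begin{equation}\label{close}
\|\rho^n_s-\rho_s\|_{L^\infty}\lesssim\delta_n(s):=\min\{1,\,n^{-1/2}s^{-1/3}\}.
\end{equation}
With $t=sn^2$, write $h(\eta_t)-\varphi_h(\rho_s(0))$ as
$$h^k_t+\{h^1_t-h^k_t\}+\{\varphi_h(\beta_t(0))-\varphi_h(\rho_s(0))\}+\{h(\beta_t)-\varphi_h(\beta_t(0))\}.$$
The term $h^k$ produces $Z^k$, by Theorem \ref{main}. We integrate the three braces with respect to $t$.

We have $|\varphi_h'(\beta_t(0))|\lesssim\delta_n(s)^{k-1}$ and, if $k=3$, $|\varphi_h''(\beta_t(0))|\lesssim\delta_n(s)$. By Proposition \ref{decay} and \eqref{bias}, $[\he(0)]_{1/4}+[\he(0)\he(1)]_{2/5}\lesssim1$. Apply Lemma \ref{maximal} on the intervals $[2^{-j-1}N,2^{-j}N]$. The linear term of the first brace contributes at most
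$$C\sum_{j\ge0}(2^{-j}n^2)^{3/4}\,\delta_n(2^{-j})^{k-1},$$
which is $O(n)$ for $k=2$ and $o(n)$ for $k=3$. For $k=3$, the quadratic term contributes at most $C\sum_j(2^{-j}n^2)^{3/5}\delta_n(2^{-j})=O(n^{7/10})$. The second brace contributes at most $Cn^2\int_0^T\delta_n(s)^kds$. This too is $O(n)$ for $k=2$ and $o(n)$ for $k=3$.

For the third brace we use that $F$ is Lipschitz, so that
$$|\nabla^*(a\,\omega(\beta))|_\infty\lesssim n^{-1}\big(n^{-1}+|\nabla\beta|_\infty\big).$$
Duhamel's formula for \eqref{beta} and Gronwall's lemma give $|\nabla\beta_t|_\infty\lesssim\jb t^{-1/2}$, and then $|\nabla^2\beta_t|_\infty\lesssim\jb t^{-1}\log n$. The third brace therefore equals
$$(\beta_t(1)-\beta_t(0))\sum_xx\,h_{\{x\}}(\beta_t(0))+O(\jb t^{-1}\log n).$$
Its integral is $O(n)$, which proves the first assertion.

Now fix $s>0$ and let $l=\lfloor n^{3/4}\rfloor$. The bound on $\nabla^2\beta$ and \eqref{close} give
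$$n\big(\beta_{sn^2}(1)-\beta_{sn^2}(0)\big)=\frac nl\big(\rho_s(l/n)-\rho_s(0)\big)+O(n^{-1/4}\log n)\to\partial_u\rho_s(0).$$
The left side is $O(s^{-1/2})$. Dominated convergence gives the drift in the second assertion.
\end{proof}

We finish with the comparison announced in Section \ref{sec2}. Under a product measure with Lipschitz profile $\rho_0$, Hoeffding's inequality gives $\|\hk_s*X_0^n(u)\|_8\lesssim s^{-1/4}$. Since $\|\hk_s\|_{L^{8/7}}\lesssim s^{-1/16}$, it follows that $\E\|\hk_{2s}*X_0^n\|_{L^\infty}\lesssim s^{-5/16}$. Summing over dyadic $s$ shows that \eqref{besov} has bounded mean. The entropy inequality
$$\mu(E)\le\frac{H(\mu|\nu)+\log2}{\log(1+1/\nu(E))}$$
transfers tightness to initial laws of bounded relative entropy. Next, $\|X\|_{H_{-1}}^2\lesssim\int_0^T\|\hk_s*X\|_{L^2}^2ds$, so $X_0^n$ is tight in $H_{-5/4}$. It differs from the initial field of \cite{fx} by $O(n^{-1/2})$ in $H_{-1}$. The convergence assumed there thus holds in $H_{-5/4}$, and Theorem \ref{sobolev}(b) applies.

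\section{Appendix}

The arguments here are classical: exponential weights, a coupling, and a dyadic martingale decomposition.

\begin{proof}[Proof of Lemma \ref{kernel}]
By negative association, for every set $D$,
$$\sum_{B\supset D}S_t(A,B)\le\prod_{y\in D}\sum_{x\in A}p_t(y-x).$$
Taking $|D|=k$ gives the bound on $S_t(A,B)$. Summing over bonds $D$ gives the first bound in \eqref{ker1}.

For the second, we must show that $q=S_t(A,\cdot)$ satisfies $|\nabla q|_1\lesssim\jb t^{-1/2}$. Let
$$E(B)=\exp\Big\{\jb t^{-1/2}\sum_{y\in B}\operatorname{dist}(y,A)\Big\}.$$
Then $\sum_BE(B)^{-1}\lesssim\jb t^{dk/2}$. The values of $E$ at the two ends of an edge have ratio $1+O(\jb t^{-1/2})$, and on edges we use the smaller one. In the stirring construction each particle is a simple random walk, so H\"older's inequality gives $\sum_BqE^2\lesssim1$. Hence $|Eq|_2\lesssim\jb t^{-dk/4}$. By the spectral theorem,
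$$|\Delta q|_2\lesssim\jb t^{-1}S_t(A,A)^{1/2}\lesssim\jb t^{-1-dk/4}.$$
The identity $(\nabla(Eq),\nabla q)=-(Eq,\Delta q)$ and Young's inequality give
$$\sum E|\nabla q|^2\lesssim|Eq|_2|\Delta q|_2+\jb t^{-1}|Eq|_2^2\lesssim\jb t^{-1-dk/2}.$$
The Cauchy--Schwarz inequality now bounds $|\nabla q|_1$.

For $k=1$, \eqref{ker2} follows from \eqref{heat} and translation invariance. It remains to treat $d=1$. Couple the processes started from $A\sim A'$ by using the same stirring clocks, except on a bond that joins the two discrepancies, where we use independent clocks. The oriented distance between the discrepancies is a symmetric simple random walk started at $1$, and the processes coalesce when it reaches $\{0,n\}$. The probability of no coalescence by time $t$ is $O(\jb t^{-1/2})$, which gives the first bound. The graph distance between the two sets is at most the position of the stopped walk, whose mean is one. This gives the second.
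\end{proof}

\begin{proof}[Proof of Lemma \ref{maximal}]
Move the origin of time to $s$, put $L=s'-s$, and assume $[f]_\alpha=1$. The case $L\le1$ is trivial. Set $f^{-1}=f$ and, for $j\ge0$,
$$f^j_t=\E[f_t\mid\cF_{\tau_j(t)}],\qquad\tau_j(t)=2^j\big(\lfloor2^{-j}t\rfloor-1\big)^+ .$$
Let $j_0$ be the least integer with $2^{j_0}\ge L$. On $[0,L]$, $f^{j_0}$ is conditioned on the initial time, so it contributes at most $\int_0^L\jb t^{-\alpha}dt\le CL^{1-\alpha}$.

For $0\le j\le j_0$ we have $\|f^{j-1}_t-f^j_t\|_2\le C2^{-j\alpha}$. Indeed, for $j\ge1$ the difference vanishes when $t<2^j$, and otherwise $t-\tau_{j-1}(t)\ge2^{j-1}$. Consider its integrals over the blocks $[l2^j,(l+1)2^j)$. Those with even $l$ form a martingale difference sequence, and so do those with odd $l$. By Doob's inequality, the maximum of their partial sums has $L^2$ norm at most
$$C(L2^{-j})^{1/2}\,2^{j(1-\alpha)}=C\sqrt L\;2^{j(1/2-\alpha)}.$$
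The last, incomplete block obeys the same bound, since a maximum of squares is at most their sum. Summing over $j$ proves the lemma.
\end{proof}

\end{document}
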